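\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{exam}[theo]{Example}
\newcommand{\av}{\mathrm{av}}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.} }

\begin{document}

\title{Comparing the Mean Orders of Subtrees and Connected Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} For a connected graph $G$ on $n$ vertices, let $\mu(G)$ be the mean order of its subtrees and $\av(G)$ the mean size of its connected vertex sets. Cambie, Jooken and Wagner asked whether $\mu(G)\geq\av(G)$ always holds. We show that it does not: $\av(G)-\mu(G)$ can grow linearly in $n$, even for outerplanar graphs of maximum degree three with $n+1$ edges. The inequality does hold for graphs with at most $n$ edges and for block graphs. We also prove that every connected graph satisfies $\av(G)\leq 2\mu(G)-1$ and has a spanning tree $T$ with $\mu(T)\leq\mu(G)$.

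\section{Introduction}

Let $G$ be a finite simple connected graph on $n$ vertices. A \emph{subtree} of $G$ is a subgraph, not necessarily induced, which is a tree. A \emph{connected set} is a nonempty vertex set $U$ for which $G[U]$ is connected. Let $\mu(G)$ be the mean number of vertices of a subtree, and $\av(G)$ the mean size of a connected set. For trees the two coincide, and Jamison \cite{Jamison} proved that they are at least $(n+2)/3$. For general graphs, $\mu$ was introduced by Chin, Gordon, MacPhee and Vincent \cite{CGMV}, and $\av$ by Kroeker, Mol and Oellermann \cite{KMO}. Haslegrave \cite{Haslegrave} and Vince \cite{Vince} showed that the path minimizes $\av$. Cambie, Jooken and Wagner \cite{CJW} showed that the path minimizes $\mu$ and that the complete graph maximizes it (for the latter see also \cite{CJLM}). They asked \cite[Question 1.9]{CJW} whether every connected graph satisfies
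\begin{equation}\label{question}
\mu(G)\geq \av(G).
\end{equation}

If $\tau(U)$ denotes the number of spanning trees of $G[U]$, then
\begin{equation}\label{weights}
\av(G)=\frac{\sum_U |U|}{\sum_U 1},\qquad
\mu(G)=\frac{\sum_U \tau(U)|U|}{\sum_U \tau(U)},
\end{equation}
where the sums run over connected sets. The weight $\tau$ never decreases when a connected set is enlarged, which makes (\ref{question}) plausible. Our main result is that it is false, by an amount of the largest possible order.

\begin{theo}\label{main}
For infinitely many $n$ there is a connected outerplanar graph $G$ of maximum degree $3$, with $n$ vertices and $n+1$ edges, such that
\[
\av(G)-\mu(G)=\frac{n}{693}+O(\log n).
\]
\end{theo}

The next theorem describes what survives of (\ref{question}). A \emph{block graph} is a graph all of whose blocks are complete. Part (a) shows that the examples of Theorem \ref{main} have the fewest edges possible for their order.

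\begin{theo}\label{positive}
Let $G$ be a connected graph on $n$ vertices.
\begin{enumerate}
\item[(a)] If $G$ has at most $n$ edges, or is a block graph, then $\mu(G)\geq\av(G)$.
\item[(b)] If $G$ is not a tree, then $\mu(G)>\mu(T)=\av(T)$ for some spanning tree $T$ of $G$.
\item[(c)] We always have $\av(G)\leq 2\mu(G)-1$.
\end{enumerate}
\end{theo}

Theorem \ref{main} is proved in Section 2. In Section 3 we treat block graphs by M\"obius inversion and prove part (b). In Section 4 we prove part (c) and the rest of part (a). Section 5 lists some questions that remain open.

\section{A Counterexample}

Fix $d\geq1$. Take a cycle $C$ of length $c=8d+2$ with two marked vertices $x$ and $y$, such that the two $x$--$y$ paths have $6d$ and $2d$ interior vertices. Let $p$ and $p'$ be the two middle vertices of the shorter path. Add a vertex $z$ adjacent to $p$ and $p'$, and call the resulting graph $\Theta$.

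Among the connected sets of $\Theta$ that contain both $x$ and $y$, let $\delta_{\av}$ be the mean number of omitted vertices. Define $\delta_\mu$ in the same way for the subtrees that contain both $x$ and $y$.

\begin{lem}\label{count}
Exactly $39d^2+8d+2$ connected sets and $77d^2+44d+7$ subtrees of $\Theta$ contain both $x$ and $y$. Moreover,
\[
\delta_{\av}=\frac{221d^3+177d^2+28d+3}{3(39d^2+8d+2)},\qquad
\delta_{\mu}=\frac{439d^3+285d^2+62d+6}{3(77d^2+44d+7)}.
\]
\end{lem}

\pf Let $U$ be a connected set containing $x$ and $y$. The neighbours of $z$ are adjacent, so $U\setminus\{z\}$ is connected. Hence the vertices of $C$ outside $U$ form a single arc, possibly empty, which we call the \emph{gap}. Any arc avoiding $x$ and $y$ can be the gap. If it contains both $p$ and $p'$, then $z\notin U$. Otherwise $z$ may be present or absent.

A path on $m$ vertices has $\binom{m+1}{2}$ nonempty intervals, of total size $\binom{m+2}{3}$. A nonempty gap avoiding $p$ and $p'$ lies in one of three paths, with $6d$, $d-1$ and $d-1$ vertices. The number of such gaps and their total size are therefore
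\[
g=19d^2+2d,\qquad h=\frac{109d^3+54d^2+5d}{3}.
\]
The table lists all cases.
\begin{center}
\begin{tabular}{l|c|c|c|c}
gap & number & total size & $\tau(U)$, $z\notin U$ & $\tau(U)$, $z\in U$\\ \hline
empty & $1$ & $0$ & $8d+2$ & $24d+5$\\
nonempty, avoids $p,p'$ & $g$ & $h$ & $1$ & $3$\\
contains just one of $p,p'$ & $2d$ & $d(d+1)$ & $1$ & $1$\\
contains both $p,p'$ & $d^2$ & $d^2(d+1)$ & $1$ & ---
\end{tabular}
\end{center}
For the entry $24d+5$, note that $\Theta$ consists of three $p$--$p'$ paths of lengths $1$, $2$ and $8d+1$, and that a spanning tree omits one edge from each of two of them.

The number of connected sets is $2+2g+4d+d^2$, and the number of subtrees is $(32d+7)+4g+4d+d^2$. Adding up the omitted vertices, including $z$ when it is absent, gives
\[
1+(2h+g)+\bigl(2d(d+1)+2d\bigr)+\bigl(d^2(d+1)+d^2\bigr)
\]
for connected sets, and
\[
(8d+2)+(4h+g)+\bigl(2d(d+1)+2d\bigr)+\bigl(d^2(d+1)+d^2\bigr)
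\]
for subtrees. Expanding these four expressions gives the lemma.\qed

It remains to force $x$ and $y$ to be present. We do this by attaching trees with many subtrees, a device also used by Cameron and Mol \cite{CM} to show that adding an edge can lower $\mu$. Let $R$ be a rooted tree with $k$ non-root vertices, where $2k\leq c^2$, and let $\alpha$ be the number of subtrees of $R$ containing the root. Form $G(d,R)$ from $\Theta$ by attaching one copy of $R$ with its root at $x$ and another with its root at $y$. This graph has $n=8d+3+2k$ vertices and $n+1$ edges.

\begin{lem}\label{force}
For $G=G(d,R)$ we have
\[
\bigl|\av(G)-\mu(G)-(\delta_\mu-\delta_{\av})\bigr|\leq \frac{26n}{\alpha}.
\]
\end{lem}

\pf The argument is the same for subtrees and for connected sets, so we call either kind \emph{objects}. An object of $G$ is \emph{good} if it contains both $x$ and $y$. A good object consists of an object of $\Theta$ containing $x$ and $y$, together with an arbitrary subtree through the root in each copy of $R$. The copies of $R$ contribute the same amount to the mean size for both kinds. So the mean size of a good connected set exceeds that of a good subtree by exactly $\delta_\mu-\delta_{\av}$. By Lemma \ref{count}, there are at least $39d^2\alpha^2$ good objects of each kind.

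Next we bound the number of other objects. Each of the $c(c-1)$ nonempty proper arcs of $C$ is the trace on $C$ of at most four objects of $\Theta$. The whole of $C$ is the trace of at most $32d+7=4c-1$ objects, and only $\{z\}$ has empty trace. Thus $\Theta$ has at most $4c^2$ objects, and at most $4c^2\alpha$ objects of $G$ meet $\Theta$ without being good. A subtree of $R$ avoiding the root can be extended by the path to the root, and this map is at most $k$-to-one. So at most $2k\alpha$ objects miss $\Theta$.

In total at most $5c^2\alpha\leq500d^2\alpha$ objects are not good, which is a proportion below $13/\alpha$. Discarding them changes each of the two means by at most $13n/\alpha$.\qed

\noindent\emph{Proof of Theorem \ref{main}.} Let $d\geq 2$ and $j=\lceil\log_2 d\rceil$. Let $R$ be a path with $j$ edges, rooted at one end, with a pendant leaf added at each non-root vertex. Then $k=2j$ and $\alpha\geq2^j\geq d$. The graph $G=G(d,R)$ is outerplanar, has maximum degree $3$, and has $n=8d+O(\log d)$ vertices. By Lemmas \ref{count} and \ref{force},
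\[
\av(G)-\mu(G)=\Bigl(\frac{439}{231}-\frac{221}{117}\Bigr)d+O(1)
=\frac{8d}{693}+O(1)=\frac{n}{693}+O(\log n).
\]
\qed

\begin{exam}\label{explicit}
Let $d=100$, and let $R$ be a star with $20$ leaves, rooted at its centre. Then $n=843$, $\alpha=2^{20}$, and
\[
\delta_{\av}=190+\frac{5221}{390802}<190.014,\qquad
\delta_\mu=190+\frac{148072}{774407}>190.191.
\]
Since $26n/\alpha<0.021$, this graph has $\av(G)-\mu(G)>0.15$.
\end{exam}

\section{Block Graphs and Spanning Trees}

For $A\subseteq V(G)$, let $N(G,A)$ be the number of connected sets containing $A$, and $\av(G,A)$ their mean size. Thus $\av(G,\emptyset)=\av(G)$. We write $\av(G,v)$ for $\av(G,\{v\})$. The following lemma is due to Jamison \cite{Jamison} for trees; for local means in block graphs see Balodis, Kroeker, Mol and Oellermann \cite{BKMO}. We include a proof of the form we need.

\begin{lem}\label{local}
If $G$ is a connected block graph and $A\subseteq V(G)$, then $\av(G,A)\geq\av(G)$. The inequality is strict if $|A|\geq2$.
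\end{lem}

\pf Any two vertices of a block graph are joined by a unique induced path. A connected set containing $A$ contains all such paths between vertices of $A$. So we may assume that $A$ is a connected set.

Delete the edges of all blocks that meet $A$. What remains consists of the isolated vertices of $A$ and one component $G_u$ for each vertex $u\notin A$ adjacent to $A$. A connected set containing $A$ is obtained by choosing, independently for each $u$, either nothing or a connected set of $G_u$ containing $u$. With $n_u=N(G_u,\{u\})$ and $s_u=\av(G_u,u)$, this gives
\[
\av(G,A)=|A|+\sum_u\frac{n_u}{1+n_u}\,s_u .
\]
Requiring $u$ to be present replaces its term by $s_u$. Since $s_u\leq|V(G_u)|\leq n_u$, we get
\begin{equation}\label{step}
0<\av(G,A\cup\{u\})-\av(G,A)<1.
\end{equation}

It now suffices to prove $\av(G,v)\geq\av(G)$ for a single vertex $v$. We use induction on $n$, the case $n=1$ being trivial. Let $K$ be a component of $G-v$, and let $u$ be a neighbour of $v$ in $K$. The neighbours of $v$ in $K$ form a clique. Hence, in a uniformly chosen connected set containing $u$ and $v$, the part lying in $K$ is a uniformly chosen connected set of $K$ containing $u$. By (\ref{step}) and induction,
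\[
\av(G,v)>\av(G,\{u,v\})-1\geq\av(K,u)\geq\av(K).
\]
Finally, $\av(G)$ is a weighted average of $\av(G,v)$ and the numbers $\av(K)$.\qed

\noindent\emph{Proof of Theorem \ref{positive}(a) for block graphs.} Put $t_0=t_1=1$ and $t_k=k^{k-2}$ for $k\geq2$. M\"obius inversion in the Boolean lattice gives
\[
t_k=\sum_{j}\binom kj \gamma_j,\qquad\text{where}\qquad
\gamma_j=\sum_{k=0}^{j}(-1)^{j-k}\binom jk t_k .
\]
We have $\gamma_0=1$ and $\gamma_1=\gamma_2=0$. For $j\geq3$ the numbers $\binom jk t_k$, $0\leq k\leq j$, are nondecreasing in $k$. Indeed, $1\leq j\leq\binom j2$, and $t_k\geq kt_{k-1}$ for $k\geq3$. Hence every $\gamma_j$ is nonnegative.

Let $U$ be a connected set. Applying Cayley's formula in each block $B$ of $G$, we obtain
\[
\tau(U)=\prod_B t_{|U\cap B|}=\prod_B\ \sum_{X\subseteq U\cap B}\gamma_{|X|}
=\sum_{A\subseteq U}\Gamma(A).
\]
Here $\Gamma(A)\geq0$ is the sum of $\prod_B\gamma_{|X_B|}$ over all families $X_B\subseteq B$ with union $A$, so it does not depend on $U$. Substituting into (\ref{weights}) gives
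\[
\mu(G)=\frac{\sum_A\Gamma(A)N(G,A)\,\av(G,A)}{\sum_A\Gamma(A)N(G,A)},
\]
which is at least $\av(G)$ by Lemma \ref{local}.\qed

For part (b) we group the subtrees using the classical partition of forests by internal activity (see \cite{Bjorner}).

\medskip
\noindent\emph{Proof of Theorem \ref{positive}(b).} Fix a linear order on the edges of $G$. Given a subtree $S$, scan the edges outside $S$ in increasing order and add each one that creates no cycle. This yields a spanning tree $T(S)$. For an edge $e$ of a spanning tree $T$, the \emph{cut} of $e$ is the set of edges of $G$ joining the two components of $T-e$. Let $P(T)$ be the set of edges of $T$ that are not the smallest in their cut. We claim that
\begin{equation}\label{fibre}
T(S)=T\quad\Longleftrightarrow\quad P(T)\subseteq E(S)\subseteq E(T).
\end{equation}

Suppose that $T(S)=T$ and $e\in E(T)\setminus E(S)$. A smaller edge in the cut of $e$ would have been scanned while the current forest lay in $T-e$, so it would have been added. This is impossible, and hence $e\notin P(T)$.

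Conversely, assume the right-hand side of (\ref{fibre}). As long as the current forest lies in $T$, every scanned edge of $T$ is added. Let $f$ be an edge outside $T$, and let $e$ lie on the path of $T$ joining the ends of $f$. Then $f$ is in the cut of $e$, so either $e\in E(S)$ or $e$ precedes $f$. The whole path is therefore present when $f$ is scanned, and $f$ is rejected. This proves (\ref{fibre}).

Thus the subtrees $S$ with $T(S)=T$ are precisely the subtrees of $T$ containing all ends of the edges in $P(T)$. By Lemma \ref{local} their mean order is at least $\mu(T)$, and it is larger if $P(T)\neq\emptyset$. Applying (\ref{fibre}) to a single vertex shows that exactly one spanning tree has $P(T)=\emptyset$. Since $G$ has more than one spanning tree, $\mu(G)>\min_T\mu(T)$.\qed

\section{An Inequality for All Graphs}

We compare both means with a quantity defined by the bridges of $G$. The \emph{pieces} of $G$ are the components left after all bridges are deleted. A path between two vertices of a piece stays inside that piece.

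For a bridge $uv$, let $G_{uv}$ be the component of $G-uv$ containing $v$. Let $a_{uv}$ be the number of subtrees of $G_{uv}$ containing $v$, and put $q_{uv}=a_{uv}/(1+a_{uv})$. For a connected set $A$, define
\[
\Phi_G(A)=\sum_{w\in V(G)}\ \prod_{uv} q_{uv},
\]
where the product runs over the directed bridges $uv$ such that $G_{uv}$ contains $w$ and is disjoint from $A$. Enlarging $A$ only removes factors, so it cannot decrease $\Phi_G(A)$.

Write $\varphi_{uv}=\Phi_{G_{uv}}(\{v\})$. For each vertex $u$ put
\[
\psi_u=1+\sum_{v}q_{uv}\varphi_{uv},\qquad b_u=\prod_{v}(1+a_{uv}),
\]
where $uv$ runs over the bridges at $u$. Then $b_u$ counts the subtrees that contain $u$ and no other vertex of its piece. If $H$ is the piece containing a vertex $r$, then
\begin{equation}\label{rec}
\Phi_G(\{r\})=\sum_{u\in H}\psi_u .
\end{equation}

\begin{lem}\label{phi}
Let $r$ be a vertex of $G$ lying in exactly $m$ subtrees. Then
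\[
\max\{\av(G),\av(G,r)\}\leq\Phi_G(\{r\})\leq\frac{1+m}{2}.
\]
Moreover, for every bridge $uv$ and every vertex $u$,
\begin{equation}\label{small}
q_{uv}\varphi_{uv}\leq \frac{a_{uv}}2,\qquad \psi_u\leq\frac{1+b_u}{2}\leq b_u .
\end{equation}
\end{lem}

\pf We use induction on $n$, the case $n=1$ being trivial. The induction hypothesis for $G_{uv}$ gives $\varphi_{uv}\leq(1+a_{uv})/2$. Together with $b_u\geq1+\sum_v a_{uv}$, this proves (\ref{small}).

Let $H$ be the piece containing $r$. For each $u\in H\setminus\{r\}$ there are at least two $r$--$u$ paths in $H$, and each can be extended across the bridges at $u$ in $b_u$ ways. The resulting subtrees are all distinct. Hence $m\geq b_r+2\sum_{u\in H\setminus\{r\}}b_u$, and the upper bound on $\Phi_G(\{r\})$ follows from (\ref{rec}) and (\ref{small}).

For the lower bound we divide the connected sets into classes of two kinds.

\noindent{\it Case 1:} The sets with a fixed nonempty intersection $A$ with $H$. For each bridge $uv$ with $u\in A$, we independently choose either nothing or a connected set of $G_{uv}$ containing $v$. There are at most $a_{uv}$ such sets, and by induction their mean size is at most $\varphi_{uv}$. So the mean size in this class is at most $\sum_{u\in A}\psi_u\leq\Phi_G(\{r\})$.

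\noindent{\it Case 2:} The sets inside $G_{uv}$, for a fixed bridge $uv$ with $u\in H$. By induction their mean size is at most $\varphi_{uv}$. Since $\varphi_{uv}\leq|V(G_{uv})|\leq a_{uv}$, we have $\varphi_{uv}\leq1+q_{uv}\varphi_{uv}\leq\Phi_G(\{r\})$.

Both $\av(G)$ and $\av(G,r)$ are weighted averages of means of such classes.\qed

\noindent\emph{Proof of Theorem \ref{positive}(a) for graphs with at most $n$ edges.} Trees give equality, so suppose that $G$ has a unique cycle, with vertex set $C$. Then $\tau(U)=|C|$ if $C\subseteq U$, and $\tau(U)=1$ otherwise. By (\ref{weights}), $\mu(G)$ is a weighted average of $\av(G)$ and $\av(G,C)$.

For a bridge $uv$ directed away from $C$, the graph $G_{uv}$ is a tree. So $q_{uv}$ is the probability that a uniformly chosen connected set containing $C$ and $u$ also contains $v$. It follows that $\av(G,C)=\Phi_G(\{r\})$ for $r\in C$. This is at least $\av(G)$ by Lemma \ref{phi}.\qed

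\noindent\emph{Proof of Theorem \ref{positive}(c).} For a subtree $S$, write $|S|$ for its order and $\Phi(S)$ for $\Phi_G(V(S))$. By Lemma \ref{phi} and the monotonicity of $\Phi_G$, we have $\av(G)\leq\Phi(S)$ for every $S$. It therefore suffices to show that
\begin{equation}\label{goal}
\sum_S\bigl(\Phi(S)-|S|\bigr)\leq\sum_S|E(S)|=\sum_S\bigl(|S|-1\bigr).
\end{equation}
Let $D(S)$ be the set of vertices outside $S$ whose piece meets $S$. Grouping the remaining vertices outside $S$ by the first bridge on the way to them from $S$, we get
\begin{equation}\label{split}
\Phi(S)-|S|=\sum_{\substack{\text{bridges }uv\\ u\in S,\ v\notin S}}q_{uv}\varphi_{uv}
+\sum_{u\in D(S)}\psi_u .
\end{equation}
We sum the two terms over $S$ separately.

A directed bridge $uv$ occurs in the first term for exactly $a_{vu}$ subtrees. By (\ref{small}), its two directions together contribute at most $a_{uv}a_{vu}$. This is the number of subtrees using that bridge. Hence the first term contributes at most the total number of bridges in all subtrees.

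For the second term, consider a pair $(S,u)$ with $u\in D(S)$, and let $H$ be the piece of $u$. Since $H$ has no bridge, we can fix two different paths in $H$ from $u$ to $S$, each meeting $S$ only in its last vertex. Add one of them to $S$, and extend across the bridges at $u$ in any of the $b_u$ possible ways. This gives a subtree $S'$. Mark the edge of the new path that is incident with $S$, and direct it away from $S$.

The marked subtree determines all our choices. Deleting the marked edge leaves $S$ on the side of its tail. The other side meets $H$ in a path that starts at the head of the marked edge and ends at $u$. The marked edge is never a bridge of $G$, and each edge has two directions. Therefore
\[
\sum_S\ \sum_{u\in D(S)}2b_u\leq2\sum_{S'}\#\{e\in E(S'): e\text{ is not a bridge of }G\}.
\]
As $\psi_u\leq b_u$, the second term of (\ref{split}) contributes at most the total number of non-bridges in all subtrees. Adding the two bounds gives (\ref{goal}).\qed

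\section{Remarks}

The table in Section 2 shows why (\ref{question}) fails. Passing from connected sets to subtrees doubles the weight of the nonempty gaps that avoid the triangle, and leaves the weight of the gaps covering it unchanged. The covering gaps are confined to the short path, so their mean size is about $d$, while the overall mean is about $17d/9$. The extra spanning trees of the triangle thus favour the longer gaps, that is, the smaller connected sets.

We leave the following problems open.

\begin{enumerate}
\item What is the infimum of $\mu(G)/\av(G)$ over all connected graphs? Theorem \ref{positive}(c) and the graphs of Section 2 place it between $1/2$ and $4227/4235$. We do not claim that either bound is sharp, or that the order $843$ in Example \ref{explicit} is the least possible.

\item Does (\ref{question}) hold for all chordal graphs? It holds for block graphs, whereas our examples contain a long induced cycle.

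\item Cambie, Jooken and Wagner \cite[Conjecture 1.6]{CJW} conjecture that every connected graph other than a tree has a non-bridge edge whose deletion lowers $\mu$. Theorem \ref{positive}(b) proves the weaker statement in which several edges may be deleted at once. Combined with Jamison's bound for trees, it already implies their theorem that the path minimizes $\mu$. Our argument does not produce a single such edge.
\end{enumerate}

\end{document}
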